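# Bogolubov theorem for anomalous averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogolubov theorem bounds the normal Green function of a Bose-condensed system from below, but it allows the anomalous Green function to vanish. That anomalous averages are as large as normal ones has been inferred from mean-field, hydrodynamic and diagrammatic arguments. We prove it for every bounded, finite-range, superstable pair potential, of any strength, wherever gauge symmetry is spontaneously broken. For almost all small wave vectors, $G_{12}/G_{11}\to-1$ and $\sigma_k/n_k\to-1$, with $-\sigma_k\ge(1-o(1))\,mTn_0/k^2$. The thermodynamic limit is taken first. The symmetry-breaking source is then removed together with $k$, its strength being $o(k^2)$ and its profile uniform up to a random relative correction $o(1)$. For a strictly uniform source, a corresponding statement holds for the response to a weak plane wave.

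**Keywords:** Bose-Einstein condensate, gauge symmetry breaking, anomalous averages, Bogolubov theorem, quasiaverages

## 1. Introduction

In the Tutorial [1], Yukalov discusses the points at which the theory of Bose-condensed systems is easily mishandled. Two of them run through the whole exposition: condensation goes together with gauge symmetry breaking, and the resulting anomalous averages must not be discarded. The first point rests on theorems [2–5]. The second is supported in [1] by the Bogolubov and Hartree-Fock-Bogolubov approximations, in which $\sigma_k\simeq-n_k\simeq-mT/k^2$ for long waves. It has been disputed [6] and has recently been defended again [7].

The Bogolubov theorem [2,8] does not settle the matter. In the form given in Eq. (140) of [1], it reads
$$
|G_{11}(\mathbf k)|\ge\frac{mn_0}{2k^2},\qquad |G_{11}(\mathbf k)-G_{12}(\mathbf k)|\ge\frac{mn_0}{k^2}.
$$
Both inequalities are compatible with $G_{12}=0$. In the ideal gas any source is removed by a shift of the field, so that $G_{12}=\sigma_k=0$ even when the symmetry is broken. A lower bound on anomalous averages therefore has to use the interaction.

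The relation $G_{12}\simeq-G_{11}$ itself is familiar from diagrammatic, linear-response and renormalization-group analyses [9–12]. It expresses the principle of conservation of the modulus of Patashinskii and Pokrovskii [13]. These treatments use perturbation series or assumptions on the long-wave behaviour of the self-energies. Rigorous justifications of Bogolubov theory concern scaling limits, as in [14]. Recent preprints prove condensation of dilute gases in the thermodynamic limit [15] and find their ground-state momentum distribution at vanishing density [16]. We know of no earlier proof that anomalous averages diverge at long waves in a continuum gas with fixed pair interaction and density.

Such a proof is given here, with no small parameter in the Hamiltonian. The new step is an upper bound on the amplitude response $G_{11}+G_{12}$, which follows from the locality and convexity of the pressure. The main theorem is stated in section 4.3.

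The meaning of the limit should be kept in mind. We first let the volume grow, and then send the source strength $\lambda$ and the wave number $k$ to zero together, with $\lambda/k^2\to0$ sufficiently slowly. The source either carries a vanishing random modulation, or is uniform and accompanied by a much weaker probe. We do not prove the result for a uniform source removed at fixed $k$.

We use units with $\hbar=k_B=1$.

## 2. Basic notions

This part fixes the model and collects the standard inequalities needed later.

### 2.1 Infinitesimal sources

Consider spinless bosons in a periodic cube of volume $V=L^d$, $d\ge2$, with the grand Hamiltonian
$$
H=\hat K-\mu\hat N+\frac12\int\psi^\dagger(\mathbf r)\psi^\dagger(\mathbf r')\Phi(\mathbf r-\mathbf r')\psi(\mathbf r')\psi(\mathbf r)\,d\mathbf r\,d\mathbf r' ,\tag{1}
$$
where $\hat K=\int\psi^\dagger(-\nabla^2/2m)\psi\,d\mathbf r$. The potential is real, even and bounded, vanishes for $|\mathbf r|\ge r_0$, and is periodized in (1). It is assumed to be superstable [17]: with some $c_1>0$ and $c_2$,
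$$
\sum_{i<j}\Phi(\mathbf r_i-\mathbf r_j)\ge c_1Q-c_2N .\tag{2}
$$
Here $Q$ counts the ordered pairs $(i,j)$, including $i=j$, with $|\mathbf r_i-\mathbf r_j|<r_0$. Periodic repetition of a configuration carries (2) over to the periodic cube with $L>2r_0$. Any nonnegative $\Phi$ that exceeds a positive constant near the origin satisfies (2), and attractive wells are also allowed.

For a complex source $h(\mathbf r)$, define
$$
H[h]=H-\int(h\psi^\dagger+h^*\psi)\,d\mathbf r,\qquad P_L[h]=\frac TV\ln{\rm Tr}\,e^{-\beta H[h]} ,\tag{3}
$$
with $T=1/\beta>0$. Angle brackets denote Gibbs averages with $H[h]$, and $\eta(\mathbf r)=\langle\psi(\mathbf r)\rangle$ is the condensate function. A bar denotes the spatial mean, $\overline f=V^{-1}\int f\,d\mathbf r$.

The pressure $P_L[h]$ is convex in $h$. It is invariant under translations and constant phase rotations of $h$, and
$$
\frac{d}{dt}P_L[h+tg]\Big|_{t=0}=2\,{\rm Re}\,\overline{g^*\eta}.\tag{4}
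$$

For a constant source $0\le\lambda\le1$, put $p(\lambda)=\liminf_{L\to\infty}P_L[\lambda]$. Section 3.1 shows that this is a limit, hence convex in $\lambda$ and $\mu$. The order parameter, density and condensate fraction are
$$
\eta_0=\lim_{\lambda\to+0}\frac{p(\lambda)-p(0)}{2\lambda},\qquad \rho=\frac{\partial p(0)}{\partial\mu},\qquad n_0=\frac{\eta_0^2}{\rho},\tag{5}
$$
where the derivative is taken from the right. By (4) and convexity, $\eta_0$ is the Bogolubov quasiaverage of $\psi$. Spontaneous gauge symmetry breaking means $\eta_0>0$. This is our only assumption on the thermodynamic phase.

### 2.2 Uniform estimates

Below, $C$ and $c$ denote positive constants depending only on $\Phi,d,m,\mu,T$. They are locally uniform in $\mu$. All sources satisfy $|h|\le1$.

Dividing the cube into cells of diameter less than $r_0$ gives $Q\ge cN^2/V$. Also $Q\ge N$, and $\int(h\psi^\dagger+h^*\psi)\,d\mathbf r\le\hat N+V$. Therefore (2) yields
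$$
H[h]-\frac{c_1}{2}\,\hat Q\ge\hat K+\hat N-CV .\tag{6}
$$
The pressure generated by the right-hand side is bounded uniformly in $L$. Using the vacuum as a trial state gives $P_L[h]\ge0$. Now insert the Gibbs state of $H[h]$ into the variational principle for the left-hand side of (6). We obtain
$$
0\le P_L[h]\le C,\qquad \overline{|\eta|^2}\le\rho_L\equiv\frac{\langle\hat N\rangle}{V}\le\frac{\langle\hat Q\rangle}{V}\le C .\tag{7}
$$
By (4), it follows that $|P_L[h]-P_L[h']|\le C\|h-h'\|_\infty$.

### 2.3 Response functions

Write $\Delta\hat A=\hat A-\langle\hat A\rangle$. The static response function is
$$
\chi(\hat A,\hat B)=\int_0^\beta\langle e^{\tau H[h]}\Delta\hat A\,e^{-\tau H[h]}\Delta\hat B\rangle\,d\tau,\qquad \chi(\hat A)\equiv\chi(\hat A,\hat A^\dagger).\tag{8}
$$
If the Hamiltonian contains a term $-t\hat A$ with Hermitian $\hat A$, then $d\langle\hat A\rangle/dt=\chi(\hat A)$.

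Let $E_a$ be the energy levels, $w_a$ their Gibbs weights, and $A_{ab}$ the matrix elements of $\Delta\hat A$. Then
$$
\chi(\hat A)=\sum_{ab}\frac{w_a-w_b}{E_b-E_a}|A_{ab}|^2,\qquad {\rm var}(\hat A)\equiv\sum_{ab}\frac{w_a+w_b}{2}|A_{ab}|^2,
$$
$$
D(\hat A)\equiv\langle[\hat A^\dagger,[H[h],\hat A]]\rangle=\sum_{ab}(w_a-w_b)(E_b-E_a)|A_{ab}|^2 ,\tag{9}
$$
where the quotient means $\beta w_a$ if $E_a=E_b$. The Cauchy-Schwarz inequality gives the Bogolubov inequality
$$
|\langle[\hat B,\hat A^\dagger]\rangle|^2\le\chi(\hat A)\,D(\hat B).\tag{10}
$$
The bounds $1\le x\coth x\le1+x^2/3$ give the Harris inequality [18]
$$
0\le{\rm var}(\hat A)-T\chi(\hat A)\le\frac{\beta}{12}D(\hat A).\tag{11}
$$

We apply these relations to linear combinations of $a_k=V^{-1/2}\int e^{-i\mathbf k\cdot\mathbf r}\psi\,d\mathbf r$ and $a_k^\dagger$, and to $\hat\rho_k=\int e^{-i\mathbf k\cdot\mathbf r}\psi^\dagger\psi\,d\mathbf r$. Their unboundedness is harmless. At fixed $L$ one has $\hat K+\hat N^2\le C_L(H+C_L)$, and $\hat N$ commutes with $H$. Hence $H[h]$ has the same domain as $H$, and the listed operators map this domain boundedly into the form domain. The above sums thus converge absolutely, with commutators understood as quadratic forms.

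### 2.4 Bogolubov theorem

For $\mathbf k\ne0$, the normal and anomalous averages of the field $\psi_1=\psi-\eta$, and the static Green functions, are
$$
n_k=\langle\Delta a_k^\dagger\,\Delta a_k\rangle,\quad \sigma_k=\langle\Delta a_k\,\Delta a_{-k}\rangle,\quad G_{11}=\chi(a_k,a_k^\dagger),\quad G_{12}=\chi(a_k,a_{-k}).\tag{12}
$$
With this sign convention $G_{11}>0$. For a real source, complex conjugation of wave functions commutes with $H[h]$ and sends $a_k$ to $a_{-k}$. All four quantities are then real and even in $\mathbf k$.

Introduce the amplitude and phase quadratures
$$
X_k=\frac{a_k+a_{-k}^\dagger}{\sqrt2},\qquad Y_k=\frac{a_k-a_{-k}^\dagger}{\sqrt2}.
$$
For a real source,
$$
\chi(X_k)=G_{11}+G_{12},\qquad \chi(Y_k)=G_{11}-G_{12},\tag{13}
$$
and their variances are $n_k+\frac12+\sigma_k$ and $n_k+\frac12-\sigma_k$.

The form $D$ is nonnegative, and $D(X_k)+D(Y_k)=D(a_k)+D(a_{-k})$. With $\Phi_k$ the Fourier transform of $\Phi$,
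$$
D(a_k)=\frac{k^2}{2m}-\mu+\frac1V\sum_q(\Phi_0+\Phi_{k-q})\langle a_q^\dagger a_q\rangle .
$$
By (7), this is bounded for $k\le1$. So (11) gives
$$
\big|\,n_k\pm\sigma_k-T(G_{11}\pm G_{12})\big|\le C\qquad(0<k\le1).\tag{14}
$$

Next, $[\hat\rho_k,a_q]=-a_{q+k}$ and $[\hat\rho_k,a_q^\dagger]=a_{q-k}^\dagger$. For any complex source,
$$
D(\hat\rho_k)=V\Big(\frac{\rho_Lk^2}{m}+2\,{\rm Re}\,\overline{h^*\eta}\Big).\tag{15}
$$
Since $[\hat\rho_k,Y_k^\dagger]=(a_0+a_0^\dagger)/\sqrt2$, inequality (10) gives the Bogolubov theorem in the presence of a real source:
$$
G_{11}-G_{12}\ge\frac{2m\,(\overline\eta)^2}{\rho_Lk^2+C\|h\|_\infty}.\tag{16}
$$
To learn anything about $G_{12}$, we have to show that the other combination in (13) is much smaller.

## 3. Condensate rigidity

In the ideal gas, a modulation of the source of size $k^2$ at wave number $k$ changes the condensate amplitude by a quantity of order one. In this part we show that short-range interactions make this impossible.

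### 3.1 Local pressure

We use localization in Fock space [19]. Let $\ell\ge1$ be such that $L/\ell$ is an integer and $\ell+1+r_0\le L$.

First take a cube of side $\ell+1$ with zero boundary conditions and a constant source $z$. Let $\Omega$ be the grand potential, energy minus $T$ times entropy, of any trial state in this cube. Copies of the state separated by corridors of width $r_0$ do not interact. Filling an arbitrarily large periodic cube with them, we get from the variational principle
$$
\Omega\ge-(\ell+1+r_0)^d\,p(|z|).\tag{17}
$$

Let $\theta(t)$ equal $\sin(\pi t/2)$ on $[0,1]$, one on $[1,\ell]$, $\cos(\pi(t-\ell)/2)$ on $[\ell,\ell+1]$, and zero elsewhere. For a shift $\mathbf y\in[0,\ell]^d$, let $\mathbf y_j$ run over the grid $\mathbf y+\ell\mathbb Z^d$ in the periodic cube. Put $\theta_j(\mathbf r)=\prod_\alpha\theta(r_\alpha-y_{j\alpha})$, with coordinates taken modulo $L$. Then $\sum_j\theta_j^2=1$, so that $f\mapsto(\theta_jf)_j$ is an isometry. Its second quantization embeds the Fock space into a tensor product of Fock spaces of cubes of side $\ell+1$.

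Let $\Gamma_j$ be the marginals of the image of the Gibbs state $\Gamma$. The embedding preserves entropy, and entropy is subadditive, so $S(\Gamma)\le\sum_jS(\Gamma_j)$. The normally ordered averages in $\Gamma_j$ are those in $\Gamma$ with $\psi$ replaced by $\theta_j\psi$.

Let $H_j$ be the Hamiltonian of the $j$-th cube with the constant source $h_j=h(\mathbf y_j)$. In terms of the density $\rho(\mathbf r)$ and pair density $\rho_2$ of $\Gamma$,
$$
\sum_j{\rm Tr}\,H_j\Gamma_j-\langle H[h]\rangle=\frac1{2m}\int\rho(\mathbf r)\sum_j|\nabla\theta_j|^2\,d\mathbf r+2\,{\rm Re}\int\Big(h-\sum_jh_j\theta_j\Big)^{*}\eta\,d\mathbf r
$$
$$
-\frac12\int\Phi(\mathbf r-\mathbf r')\Big[1-\sum_j\theta_j^2(\mathbf r)\theta_j^2(\mathbf r')\Big]\rho_2(\mathbf r,\mathbf r')\,d\mathbf r\,d\mathbf r' .\tag{18}
$$

Average this over $\mathbf y$. A given point $\mathbf r$ lies within distance $r_0$ of an overlap of two cubes for a fraction at most $C/\ell$ of the shifts. For these shifts the coefficients of $\rho(\mathbf r)$, $\eta$ and $\rho_2$ are bounded. For the other shifts the first and third coefficients vanish, while the second is at most $C\ell\|\nabla h\|_\infty$. By (7), the average of (18) is at most $CV(\ell^{-1}+\ell\|\nabla h\|_\infty)$.

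Now use $-VP_L[h]=\langle H[h]\rangle-TS(\Gamma)$ and apply (17) to each $\Gamma_j$. The average of $\sum_jp(|h_j|)$ is $V\ell^{-d}\,\overline{p(|h|)}$, and $0\le p\le C$. We arrive at
$$
P_L[h]\le\overline{p(|h|)}+C\Big(\frac1\ell+\ell\,\|\nabla h\|_\infty\Big).\tag{19}
$$

For constant $h$ and $\ell\sim\sqrt L$, this proves $P_L[\lambda]\to p(\lambda)$. The convergence is uniform on $[0,1]$, by the Lipschitz bound following (7).

### 3.2 Weak sources

Let $\kappa$ be a small wave number. Consider sources $h=\lambda f$ with
$$
0<\lambda\le\kappa^2,\qquad |f|\le2,\qquad|\nabla f|\le3\kappa .
$$
For such sources the error in (19) is larger than $\lambda$, so that (19) cannot be used directly. We apply it instead to the much stronger source $bf$, with $b=\sqrt\kappa$, and return to $\lambda f$ by convexity.

Define
$$
\delta=\delta(\kappa)\equiv\frac{p(2\sqrt\kappa)-p(0)}{4\sqrt\kappa}-\eta_0+\kappa^{1/4}.\tag{20}
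$$
By (5) and convexity, $\delta\ge\kappa^{1/4}$ and $\delta\to0$ as $\kappa\to0$. Also
$$
2\eta_0t\le p(t)-p(0)\le2(\eta_0+\delta)\,t\qquad(0\le t\le2b).
$$
From now on $L$ is taken sufficiently large at given $\kappa$ and $\lambda$, independently of $f$. In particular, $|P_L[t]-p(t)|\le\lambda\delta$ for $0\le t\le1$.

Choose $\ell$ between $\kappa^{-3/4}$ and $2\kappa^{-3/4}$. The error in (19) for the source $bf$ is then at most $C\kappa^{3/4}\le Cb\delta$, so that
$$
P_L[bf]\le p(0)+2b\eta_0\,\overline{|f|}+Cb\delta .
$$
Convexity gives $P_L[\lambda f]\le(1-\lambda/b)P_L[0]+(\lambda/b)P_L[bf]$. Hence
$$
P_L[\lambda f]\le p(0)+2\lambda\eta_0\,\overline{|f|}+C\lambda\delta.\tag{21}
$$

In the other direction, $\overline f$ is the average of all translates of $f$. Convexity and translation invariance give $P_L[\lambda f]\ge P_L[\lambda\overline f\,]$, and therefore
$$
P_L[\lambda f]\ge p(0)+2\lambda\eta_0\,{\rm Re}\,\overline f-\lambda\delta.\tag{22}
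$$
For nonnegative $f$ the two bounds agree up to $C\lambda\delta$. The pressure is thus asymptotically linear on the set of weak, slowly varying, nonnegative sources.

### 3.3 Condensate function

Call a real function $g$ *slow* if $|g|\le1/4$ and $|\nabla g|\le\kappa$. Let $\xi,\zeta,g$ be slow, and $f=1+\xi+i\zeta$. Since ${\rm Re}(f\pm g)\ge1/2$, we have $|f\pm g|\le{\rm Re}(f\pm g)+\zeta^2$. Convexity, with (4), (21) and (22), yields
$$
\pm2\lambda\,\overline{g\,{\rm Re}\,\eta}\le P_L[\lambda(f\pm g)]-P_L[\lambda f]\le\pm2\lambda\eta_0\,\overline g+C\lambda(\delta+\|\zeta\|_\infty^2).
$$
This proves the following.

**Rigidity lemma.** *For the source $\lambda(1+\xi+i\zeta)$, with slow $\xi,\zeta$ and $0<\lambda\le\kappa^2$, and for every slow $g$,*
$$
\Big|\overline{g\,({\rm Re}\,\eta-\eta_0)}\Big|\le C(\delta+\|\zeta\|_\infty^2).\tag{23}
$$

We also need the density in these states. By convexity in $\mu$, it does not exceed the difference quotient of $P_L[h]$ between $\mu$ and $\mu+\kappa$. Removing the source changes both pressures by at most $C\kappa^2$. Consequently
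$$
\rho_L\le\rho+o(1).\tag{24}
$$
Here and below, $o(1)$ tends to zero with $\kappa$, uniformly in the source and in sufficiently large $L$.

## 4. Anomalous averages

The rigidity lemma concerns first derivatives of the pressure, whereas Green functions are second derivatives. We pass from the former to the latter by a weak random perturbation and integration by parts. This device comes from the theory of disordered systems [20,21]. In sections 4.1–4.5 it is assumed that $\eta_0>0$.

### 4.1 Modulated source

Fix a smooth even function $0\le\varphi\le1$ that equals one for $|\mathbf q|\le1$ and zero for $|\mathbf q|\ge2$. Write $\varphi_k=\varphi(\mathbf k/\kappa)$. Let $M=\lceil\kappa L\rceil$, and let $\mathbf r_j$ be the $M^d$ points of the grid with spacing $a=L/M$. For large $L$, $1/2\le a\kappa\le1$. Define the real functions
$$
g_j(\mathbf r)=\frac1{M^d}\sum_k\varphi_k\,e^{-i\mathbf k\cdot(\mathbf r-\mathbf r_j)} .\tag{25}
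$$

By Poisson summation, $g_j$ is the periodization of $(a\kappa)^d\check\varphi(\kappa(\mathbf r-\mathbf r_j))$, where $\check\varphi$ is the rapidly decreasing inverse Fourier transform of $\varphi$. Hence, with $C_0$ depending only on $\varphi$,
$$
\sum_j|g_j|\le C_0,\qquad\sum_j|\nabla g_j|\le C_0\kappa.\tag{26}
$$
Two wave vectors occurring in (25) differ by at most $4\kappa<2\pi/a$. For them,
$$
\sum_je^{i(\mathbf k-\mathbf k')\cdot\mathbf r_j}=M^d\delta_{kk'}.\tag{27}
$$

Let $u_j$ be independent random variables on $[-1,1]$, with probability density proportional to $(1-u^2)^4$. Their expectation is denoted by $\mathbb E$. For $0<\varepsilon\le1/4$, take the source
$$
h=\lambda(1+\xi),\qquad\xi=\frac{\varepsilon}{C_0}\sum_ju_jg_j .\tag{28}
$$
For every realization, $\xi$ is slow and $|h/\lambda-1|\le\varepsilon$. The source is real, and so is $\eta$.

### 4.2 Amplitude fluctuations

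The local deviation of the condensate function from $\eta_0$ is measured by
$$
F_j=M^d\;\overline{g_j(\eta-\eta_0)} .
$$
By (26), the function $g=(4C_0)^{-1}\sum_j{\rm sgn}(F_j)\,g_j$ is slow. Inserting it into (23) gives the first of the bounds
$$
\frac1{M^d}\sum_j|F_j|\le C\delta,\qquad\frac1{M^d}\sum_jF_j^2\le\overline{(\eta-\eta_0)^2}\le C.\tag{29}
$$
The second follows from (25), (27), the Parseval identity and (7). Both hold for every realization.

The variable $u_j$ enters the Hamiltonian through the term $-(\lambda\varepsilon/C_0)u_j\hat B_j$, where
$$
\hat B_j=\int g_j(\psi+\psi^\dagger)\,d\mathbf r=\frac{\sqrt{2V}}{M^d}\sum_k\varphi_k\,e^{i\mathbf k\cdot\mathbf r_j}X_k .
$$
Up to a constant, $F_j=M^d\langle\hat B_j\rangle/2V$. Therefore
$$
\sum_j\frac{\partial F_j}{\partial u_j}=\frac{\lambda\varepsilon}{C_0}\,\frac{M^d}{2V}\sum_j\chi(\hat B_j)=\frac{\lambda\varepsilon}{C_0}\sum_k\varphi_k^2\,\chi(X_k).\tag{30}
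$$
The terms with different wave vectors cancel by (27), so translation invariance of the state is not required.

Integration by parts gives $\mathbb E\,\partial F_j/\partial u_j=\mathbb E\,s(u_j)F_j$, with $s(u)=8u/(1-u^2)$. For the chosen density, $\mathbb E\,s^4<\infty$. The Hölder inequality and (29) yield
$$
\frac1{M^d}\sum_j\mathbb E|s(u_j)F_j|\le(\mathbb E\,s^4)^{1/4}\Big(\frac1{M^d}\sum_j\mathbb E|F_j|\Big)^{1/2}\Big(\frac1{M^d}\sum_j\mathbb EF_j^2\Big)^{1/4}\le C\sqrt\delta .
$$

Let $\mathcal K$ be the set of wave vectors with $0<k\le\kappa$. For large $L$ it has $|\mathcal K|\ge cM^d$ elements. All terms on the right of (30) are nonnegative, and $\varphi_k=1$ on $\mathcal K$. In view of (13), we obtain the required upper bound,
$$
\mathbb E\,\frac1{|\mathcal K|}\sum_{k\in\mathcal K}\big[G_{11}(\mathbf k)+G_{12}(\mathbf k)\big]\le\frac{C\sqrt\delta}{\varepsilon\lambda}.\tag{31}
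$$

### 4.3 Long-wave limit

Since $\delta\to0$, the right-hand side of (31) can be made $o(\kappa^{-2})$ while both $\varepsilon$ and $\lambda/\kappa^2$ tend to zero. Choose any $\gamma=\gamma(\kappa)\to0$ with $\gamma\ge\delta^{1/12}$, and set
$$
\lambda=\gamma^2\kappa^2,\qquad\varepsilon=\gamma .\tag{32}
$$
Note that $\gamma\ge\kappa^{1/48}\ge\kappa$.

The right-hand side of (31) is now at most $C\gamma^3/\kappa^2$. By the Markov inequality, with probability at least $1-C\gamma$,
$$
\frac1{|\mathcal K|}\sum_{k\in\mathcal K}(G_{11}+G_{12})\le\frac{\gamma^2}{\kappa^2}.\tag{33}
$$
Fix such a realization. Discard the wave vectors with $G_{11}+G_{12}>\gamma/\kappa^2$ and those with $k^2<\gamma\kappa^2$. Together they form a fraction at most $C\gamma$ of $\mathcal K$.

For the remaining wave vectors, $\lambda\le\gamma k^2$. Taking $g=1/4$ in (23) gives $\overline\eta=\eta_0+o(1)$. With (16) and (24), we thus have
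$$
0\le G_{11}+G_{12}\le\frac{\gamma}{k^2},\qquad G_{11}-G_{12}\ge(1-o(1))\frac{2mn_0}{k^2}.\tag{34}
$$
Adding and subtracting these relations determines the ratio $G_{12}/G_{11}$ and bounds $-G_{12}$ from below.

Inequality (14) transfers the result to $n_k$ and $\sigma_k$, because its error $C$ is at most $C\gamma^2/\kappa^2$. In particular $\sum_{\mathcal K}n_k\ge c|\mathcal K|/\kappa^2$, whereas (33) gives $\sum_{\mathcal K}|n_k+\sigma_k|\le C\gamma^2|\mathcal K|/\kappa^2$. We have reached the main result.

**Theorem 1.** *Let the pair potential be even, bounded, of finite range and superstable. Let gauge symmetry be spontaneously broken at the given $\mu$ and $T>0$. Take the source (28) with the parameters (32). For all small $\kappa$ and all $L\ge L_0(\kappa)$, the following holds with probability at least $1-C\gamma$.*

*For all wave vectors with $0<k\le\kappa$, except a fraction $C\gamma$ of them, one has $\lambda\le\gamma k^2$ and*
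$$
\Big|\frac{G_{12}(\mathbf k)}{G_{11}(\mathbf k)}+1\Big|\le C\gamma,\qquad-G_{12}(\mathbf k)\ge(1-o(1))\frac{mn_0}{k^2},\tag{35}
$$
$$
\Big|\frac{\sigma_k}{n_k}+1\Big|\le C\gamma,\qquad-\sigma_k\ge(1-o(1))\frac{mTn_0}{k^2}.\tag{36}
$$
*Moreover, with no wave vectors excluded,*
$$
\sum_{0<k\le\kappa}|n_k+\sigma_k|\le C\gamma^2\sum_{0<k\le\kappa}n_k .\tag{37}
$$

For $n_0\to1$, the coefficient in (36) is that of the Bogolubov approximation in section 2.10 of [1]. The theorem applies equally to strongly depleted condensates and to points of phase coexistence.

The off-diagonal element of the inverse of the $2\times2$ Green-function matrix plays the role of the anomalous self-energy. By (34), it satisfies
$$
\frac12\Big(\frac1{G_{11}+G_{12}}-\frac1{G_{11}-G_{12}}\Big)\ge\frac{ck^2}{\gamma}.
$$
It therefore dominates the kinetic energy, which is the property behind the diagrammatic relation $G_{12}\simeq-G_{11}$. This is consistent with its expected vanishing at $k=0$ [10,12].

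### 4.4 Uniform source

Randomness and exceptional wave vectors can be avoided if the Green functions are measured by a probe of small finite amplitude. Let $\mathbf k$ be an allowed wave vector and put $\kappa=k$. With $\gamma$ and $\lambda$ as in (32), take
$$
h=\lambda(1+ue^{i\mathbf k\cdot\mathbf r}),\qquad u=\gamma^3 .\tag{38}
$$
This is the uniform Bogolubov source plus a much weaker source for the mode $\mathbf k$. Define the responses
$$
\widetilde G_{11}=\frac{\langle a_k\rangle}{\lambda u\sqrt V},\qquad\widetilde G_{12}=\frac{\langle a_{-k}\rangle}{\lambda u\sqrt V}.
$$
If $u$ were sent to zero at fixed $L$ and $\lambda$, they would become the Green functions (12) of the uniform state.

Consider the sources $h_t=\lambda(1+u\cos\mathbf k\cdot\mathbf r+it\sin\mathbf k\cdot\mathbf r)$, with $0\le t\le u$. Complex conjugation combined with spatial inversion leaves $H[h_t]$ and every $a_q$ unchanged. All $\langle a_q\rangle$ are thus real. At $t=u$, inequality (23) with $g=\frac14\cos\mathbf k\cdot\mathbf r$ gives
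$$
|\widetilde G_{11}+\widetilde G_{12}|\le\frac{C(\delta+u^2)}{\lambda u}\le\frac{C\gamma}{k^2}.\tag{39}
$$

Further, $H[h_t]=H[h_0]-\lambda t\sqrt V\,\hat S$, where $\hat S=\frac12(a_k+a_k^\dagger-a_{-k}-a_{-k}^\dagger)$. At $t=0$, inversion symmetry gives $\langle\hat S\rangle=0$. Hence
$$
\widetilde G_{11}-\widetilde G_{12}=\frac1u\int_0^u\chi(\hat S)\,dt ,
$$
with the integrand evaluated for $h_t$. We have $[\hat\rho_k,\hat S]=\frac12(a_0+a_0^\dagger-a_{2k}-a_{-2k}^\dagger)$. Applying (23) with $g=\frac18(1-\cos2\mathbf k\cdot\mathbf r)$, we find
$$
\langle[\hat\rho_k,\hat S]\rangle=\sqrt V\;\overline{(1-\cos2\mathbf k\cdot\mathbf r)\,{\rm Re}\,\eta}=\sqrt V\,(\eta_0+o(1)).
$$
By (10), (15) and (24), $\chi(\hat S)\ge(1-o(1))\,mn_0/k^2$ uniformly in $t$. Together with (39), this gives the second result.

**Theorem 2.** *Under the assumptions of Theorem 1 on the potential and the phase, take the source (38). For every small $\mathbf k\ne0$, and all sufficiently large $L$ for which $\mathbf k$ is allowed,*
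$$
\Big|\frac{\widetilde G_{12}}{\widetilde G_{11}}+1\Big|\le C\gamma,\qquad-\widetilde G_{12}\ge(1-o(1))\frac{mn_0}{2k^2}.\tag{40}
$$

A long-wave probe coupled only to the mode $\mathbf k$ therefore excites the mode $-\mathbf k$ with asymptotically equal amplitude.

### 4.5 Zero temperature

At $T=0$, define $P_L[h]$ as minus the ground-state energy per volume. Sections 2.2, 3.1 and 3.2 remain valid with the entropy omitted, and they define the zero-temperature values of $p,\eta_0,\rho$ and $\delta$.

The pressure is convex and nondecreasing in $T$. By (7), for $T\le1$ it differs from its zero-temperature value by at most $CT$. Thus (21)–(24) hold with the zero-temperature quantities for all $0<T\le\lambda\delta$. The only estimate that is not uniform as $T\to0$ is (14).

Consequently, if the symmetry is broken in the ground state, the Green-function relations (35) and (40) hold uniformly in $0<T\le\lambda\delta$. The equal-time relations (36) and (37) are claimed only at fixed positive temperature.

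### 4.6 Dilute gas

The assumption $\eta_0>0$ can be verified for dilute gases by means of Theorem 1 of the preprint [15]. In units $2m=1$, that theorem says the following. Let $d=3$, and let $\Phi\ge0$ be bounded, radial, of finite range and not zero almost everywhere. There are $\rho_*,c_*>0$ such that, for $0<\nu<\rho_*$ and $0\le T\le\nu^2$, the periodic canonical Gibbs state $\Gamma$ with $N/V\to\nu$ satisfies $\langle a_0^\dagger a_0\rangle\ge c_*N$ for large $L$.

Suppose also that $\Phi$ exceeds a positive constant near the origin. By the equivalence of ensembles for thermodynamic functions [17], there is a $\mu$ at which $\Gamma$ has grand potential $-Vp(0)+o(V)$. Periodic and zero boundary conditions give the same pressure by section 3.1. That condensation implies symmetry breaking is known [3–5]. For the canonical state it can be checked with a trial state of the kind used in [22].

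Put $\hat Z=(a_0+a_0^\dagger)/\sqrt V$ and
$$
\Gamma_\pm=(\cos s\hat Z\pm\sin s\hat Z)\,\Gamma\,(\cos s\hat Z\pm\sin s\hat Z).
$$
These states are normalized and are interchanged by $e^{i\pi\hat N}$. Their equal mixture coincides with the equal mixture of $e^{\pm is\hat Z}\Gamma e^{\mp is\hat Z}$. Its entropy is at least $S(\Gamma)$ by concavity, and at most $S(\Gamma_+)+\ln2$. The unitaries shift $\psi$ by $\pm is/V$, so that ${\rm Tr}\,H\Gamma_+={\rm Tr}\,H\Gamma+O(1/V)$.

With averages taken in $\Gamma$,
$$
{\rm Tr}\,\hat Z\Gamma_+=\langle\hat Z\sin2s\hat Z\rangle\ge2s\langle\hat Z^2\rangle-\frac43s^3\langle\hat Z^4\rangle .
$$
Here $\langle\hat Z^2\rangle\ge2c_*N/V$ and $\langle\hat Z^4\rangle\le C$. For a small fixed $s>0$ the right-hand side exceeds some $c>0$. The variational principle then gives $p(\lambda)\ge p(0)+c\lambda$, that is, $\eta_0>0$.

*Given the result of [15], Theorems 1 and 2 hold for these three-dimensional gases at the chemical potential corresponding to any density $0<\nu<\rho_*$ and any temperature $0<T\le\nu^2$.* No other part of the paper depends on [15].

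## 5. Conclusion

The Bogolubov theorem has been extended from the normal to the anomalous Green function. For all bounded, finite-range, superstable interactions, spontaneous gauge symmetry breaking at positive temperature forces the anomalous average to diverge at least as $1/k^2$ and to cancel the leading singularity of the normal average, in the sense of Theorem 1. The conclusion of [1] that anomalous averages cannot be dropped while normal ones are kept thus no longer depends on a mean-field approximation.

Three questions remain open here. First, the source is removed jointly with $k$, and the equal-time result needs the vanishing modulation (28). Second, our lower bounds contain the total density where the Josephson relation [11] predicts the superfluid density. Third, we have shown that $n_k+\sigma_k=o(k^{-2})$, but not that this sum has the finite limit found in the approximations of [1]. Hydrodynamic arguments [12,13] predict a remainder of order $1/k$ in three dimensions, which our bounds allow.
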